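# Peak power limits of shallow water rogue waves in optical fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency modulation of a continuous wave generates intense pulses in a normally dispersive fiber. We determine how high they can be, working with the full nonlinear Schrödinger equation at all distances. The peak power predicted for flaticon collisions is shown to be a sharp ceiling for slow modulations of any shape, with an explicit dispersive correction. A monotone sequence of sudden frequency jumps never exceeds this power by more than 49%. Fast modulations can exceed it by any factor. For these we obtain the exact supremum of the peak power for a given integral of the squared chirp, and prove that it is approached with arbitrarily small frequency excursions.

## 1. Introduction

The first question raised by any extreme wave is how high it can grow. Optical fibers are well suited to this question, since they are accurately described by the nonlinear Schrödinger equation (NLSE) and their input can be shaped at will [1]. With normal dispersion a continuous wave (CW) is stable, and its slow modulations obey the nonlinear shallow water equations (NSWE). High waves must then be prepared at the input.

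Kodama and Biondini [2,3] showed by Whitham theory that a staircase of frequency jumps compresses a CW into an intense pulse. Wabnitz, Finot, Fatome and Millot [4] identified these pulses, which they named flaticons, and their collisions as shallow water rogue waves. They confirmed the predicted peak power numerically, and also considered sinusoidal modulation and wavelength division multiplexed (WDM) signals. Flaticons and the related piston flows have since been observed [5,6], and the evolution of a single jump has been derived rigorously [7,8].

These works follow particular inputs. They do not tell whether another waveform, or a later interaction of shock oscillations, gives a higher peak. The NSWE are justified only before wave breaking [9], and the weak limits available afterwards [10] do not control peaks. The sharp amplitude formula of Bertola and Tovbis [11] applies to finite-gap solutions. Chirped perturbations of a CW are known to focus [12], but to our knowledge the largest peak obtainable from pure phase modulation has not been determined.

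In this Letter we solve the peak power problem for both slow and unrestricted modulations. In Section 2 we bound the field by a conserved spectral quantity. In Section 3 we deduce that the flaticon power is the optimal ceiling for slow modulations at all distances. In Section 4 we construct fast modulations that exceed it, and find the exact law which replaces it.

## 2. Optical pulse amplitudes

We use the dimensionless NLSE

$$i q_Z-\frac{\beta^2}{2}q_{TT}+|q|^2q=0. \tag{1}$$

Here $T=t/t_0$, $Z=\gamma P_0z$ and $\beta^2=\beta_2/(\gamma P_0t_0^2)$, where $\beta_2>0$ is the dispersion, $\gamma$ is the nonlinear coefficient, and $t_0$, $P_0$ are units of time and power. The input is

$$q(T,0)=a(T)e^{-i\phi(T)},\qquad u=\beta\phi_T, \tag{2}$$

with amplitude $a=\sqrt\rho$ and chirp $u$. Unless otherwise stated, $a$ and $u$ are smooth. They are either periodic with period $T_M$, or constant on each side of a bounded interval. We call the latter input a burst, and set $T_M=\infty$ for it.

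Equation (1) is globally well posed in the space $M^{\infty,1}\subset L^\infty$, and preserves smoothness [13]. This space contains our inputs and their $H^1(\mathbb R)$ perturbations. In particular, smooth inputs give solutions which are bounded, with their derivatives, on bounded intervals of $Z$.

In terms of $Z'=\beta Z$ and the Riemann invariants $r_\pm=u\pm2a$, the NSWE read

$$\partial_{Z'}r_\pm+\tfrac14(3r_\pm+r_\mp)\,\partial_Tr_\pm=0. \tag{3}$$

For a CW of power $\rho_0$ whose chirp descends from $u_0$ to $-u_0$ in subcritical steps, the peak power predicted in [3,4] is

$$\rho_p=\left(\sqrt{\rho_0}+u_0/2\right)^2. \tag{4}$$

To go beyond this approximation, set $x=T/\beta$ and $\psi=\bar q$, so that $i\psi_Z+\frac12\psi_{xx}-|\psi|^2\psi=0$. This is the compatibility condition of the Zakharov–Shabat pair [14]

$$y_x=Uy,\qquad y_Z=\left[-\frac k2U+\frac i2\sigma_3(\Psi_x-\Psi^2)\right]y, \tag{5}$$

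where $\sigma_j$ are the Pauli matrices and

$$U=\frac{ik}2\sigma_3+\Psi,\qquad \Psi=\begin{pmatrix}0&\psi\\ \bar\psi&0\end{pmatrix}.$$

For $\operatorname{Im}k>0$ let $y^\pm$ be the Weyl solutions, which are square integrable at $x=\pm\infty$ and unique up to a factor. Put $s_+=y_2^+/y_1^+$ and $s_-=y_1^-/y_2^-$. These ratios are analytic in $k$, and $|s_\pm|<1$ because $(|y_1|^2-|y_2|^2)_x=-|y|^2\operatorname{Im}k$. Their boundary values define the modulus of the reflection coefficient for almost every real $k$:

$$R(k)=\left|\frac{s_+-\bar s_-}{1-s_+s_-}\right|=\left|\frac{\det(y^+,\sigma_1\overline{y^-})}{\det(y^+,y^-)}\right|\le1. \tag{6}$$

*At every time and distance the field obeys*

$$|q(T,Z)|\le\frac1{2\pi}\int_{-\infty}^{\infty}\arcsin R(k)\,dk, \tag{7}$$

*where $R$ is computed from the input.* The derivation adapts the trace formula method introduced for Schrödinger operators by Gesztesy, Holden and Simon [15,16].

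We first check that $R$ is conserved. The second matrix in (5) is bounded in $x$, so propagation in $Z$ carries Weyl solutions into Weyl solutions. For real $k$ the propagators in both variables belong to $SU(1,1)$. They preserve determinants and commute with $y\mapsto\sigma_1\bar y$. Hence (6) is independent of $x$ and $Z$.

Next, the first equation in (5) gives

$$s_{+,x}=\bar\psi-iks_+-\psi s_+^2,\qquad s_{-,x}=\psi+iks_--\bar\psi s_-^2.$$

For $k=i\kappa$, boundedness of $s_+$ implies

$$s_+(x)=-\int_0^\infty e^{-\kappa\xi}(\bar\psi-\psi s_+^2)(x+\xi)\,d\xi.$$

Thus $s_+=O(1/\kappa)$, and then $\kappa s_+\to-\bar\psi$ as $\kappa\to\infty$. In the same way $\kappa s_-\to\psi$.

Let $m_\pm=(1+s_\pm)/(1-s_\pm)$ and $F=(m_++m_-)/2$. We have $\operatorname{Re}F>0$ and $\kappa\arg F(i\kappa)\to2\operatorname{Im}\psi$. The bounded harmonic function $\arg F$ is the Poisson integral of its boundary values, so

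$$\operatorname{Im}\psi=\lim_{\kappa\to\infty}\frac1{2\pi}\int\frac{\kappa^2}{\kappa^2+k^2}\arg F(k)\,dk.$$

On the real axis,

$$|\sin\arg F|=\frac{|\operatorname{Im}(m_+-\bar m_-)|}{|m_++m_-|}\le\frac{|m_+-\bar m_-|}{|m_++m_-|}=R.$$

A constant phase factor leaves $R$ unchanged and makes $\psi=i|\psi|$ at any chosen point. This proves (7).

To evaluate $R$, substitute $y=e^{i\phi\sigma_3/2}\tilde y$ at $Z=0$, which gives

$$\tilde y_x=\left[\frac i2(k-u)\sigma_3+a\sigma_1\right]\tilde y. \tag{8}$$

For a periodic input, let $G$ be the union of the spectral gaps, where the trace of the monodromy matrix of (8) exceeds 2 in modulus. Inside a band the monodromy, acting on $\tilde y_2/\tilde y_1$, has only one fixed point in the closed unit disk. Hence $s_+=\bar s_-$ there, and (7) gives the bound familiar from finite-gap theory [11],

$$|q|\le|G|/4, \tag{9}$$

where $|G|$ is the total gap length.

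We shall reduce (8) to systems of the form

$$\zeta_x=\begin{pmatrix}i\omega&p\\ \bar p&-i\omega\end{pmatrix}\zeta,\qquad \omega\text{ real}. \tag{10}$$

The ratio $s=\zeta_2/\zeta_1$ obeys $s_x=-2i\omega s+\bar p-ps^2$, so $|s|_x\le|p|(1-|s|^2)$ in the disk. The transfer matrix $S$ over any interval therefore satisfies

$$d(S)\equiv\operatorname{artanh}|S_{21}/S_{11}|\le\int|p|\,dx. \tag{11}$$

The number $d(S)$ is the hyperbolic distance by which $S$ moves the center of the disk. It is subadditive under products, and $d(S^{-1})=d(S)$.

Suppose that, for a burst, an $SU(1,1)$ change of variables brings (8) to the form (10), with $p=0$ and constant $\omega\ne0$ on each side. Then $y^+$ on the right and $\sigma_1\overline{y^-}$ on the left both correspond to $s=0$. Across the burst we thus have

$$\operatorname{artanh}R=d(S),\qquad |S_{11}|^2=(1-R^2)^{-1}. \tag{12}$$

## 3. Rogue wave ceilings

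Consider first the collision inputs of [3,4]. *For a CW of power $\rho_0$ with any monotone burst of chirp, $|u|\le u_0$, one has*

$$|q(T,Z)|^2\le\left(1+\frac{\ln2}{\pi}\right)^2\rho_p<1.49\,\rho_p \tag{13}$$

*for all $T$, $Z$ and $\beta$. Any number of sudden jumps is allowed, with arbitrary sizes and spacings.*

By the symmetry $(k,u)\to(-k,-u)$ of (8), it is enough to estimate $R$ for $k>\max r_+$. Define $\Omega>0$ and $\theta$ by $k-u=\Omega\cosh\theta$ and $2a=\Omega\sinh\theta$. The substitution $\tilde y=e^{-\theta\sigma_2/2}\hat y$ turns (8) into

$$\hat y_x=\tfrac12\left(i\Omega\sigma_3+\theta_x\sigma_2\right)\hat y. \tag{14}$$

In the present case $\theta=\Theta(k-u)$ is monotone in $x$, where $\Theta(v)=\operatorname{artanh}(2a/v)$. By (11) and (12),

$$\arcsin R\le\operatorname{artanh}R\le\tfrac12\left[\Theta(k-u_0)-\Theta(k+u_0)\right].$$

Put $b=u_0/2$. The interval $|k|\le2a+u_0$ contributes at most $a+b$ to (7). The two tails contribute at most

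$$\frac1{2\pi}\int_{2a}^{2a+4b}\Theta(v)\,dv=\frac{(a+b)\ln(a+b)-a\ln a-b\ln b}{\pi}\le\frac{\ln2}\pi(a+b).$$

This proves (13) for smooth chirps. Sudden jumps follow by smoothing $\phi$ with a narrow, even, nonnegative kernel. This preserves monotonicity of $u$ and changes the input arbitrarily little in $H^1$.

For slow modulations the excess in (13) disappears, and neither monotonicity nor constant power is needed. Define from the input

$$V=\frac12\int\left(|r_{+,TT}|+|r_{-,TT}|\right)dT,\qquad \delta_*=\min\left\{(\beta V)^{1/2},\ \frac{(\beta V)^{2/3}}{(4a_m)^{1/3}}\right\},$$

where $a_m=\min a$ and the integral covers the burst or one period. *For all $T$, $Z$ and $\beta$,*

$$|q(T,Z)|\le\frac{\max r_+-\min r_-}{4}+\frac32\delta_*+\frac{4\pi\beta}{T_M}. \tag{15}$$

*In particular, a CW with any chirp $|u|\le u_0$ satisfies*

$$|q(T,Z)|\le\sqrt{\rho_p}+\rho_0^{-1/6}\left(\beta\int|u_{TT}|\,dT\right)^{2/3}+\frac{4\pi\beta}{T_M}. \tag{16}$$

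The first term in (15) is the bound which (3) gives before wave breaking. It therefore survives all later shock formation and interaction, up to a correction that vanishes with $\beta$ uniformly in distance.

To derive (15), we may assume $V>0$, since otherwise the input is a plane wave. Let $k=\max r_++\delta$ with $\delta\ge\delta_*$, and put

$$\eta=\frac{\beta V}{\delta^{3/2}(\delta+4a_m)^{1/2}}\le\left(\frac{\delta_*}{\delta}\right)^{3/2}\le1.$$

We have $\Omega^2=(k-r_+)(k-r_-)\ge\delta(\delta+4a_m)$. With $w_\pm=r_{\pm,x}/(k-r_\pm)$, the function $g=\theta_x/\Omega$ satisfies

$$\Omega g=\frac{w_+-w_-}2,\qquad \Omega g_x=\frac12\left(\frac{r_{+,xx}}{k-r_+}-\frac{r_{-,xx}}{k-r_-}\right)+\frac34(w_+^2-w_-^2).$$

Let $v_\pm=\int|r_{\pm,xx}|\,dx$, so that $v_++v_-=2\beta V$. The derivative $r_{\pm,x}$ vanishes somewhere, and the positive and negative parts of $r_{\pm,xx}$ each have integral $v_\pm/2$. Therefore $|w_\pm|\le v_\pm/(2\delta)$. Integration by parts also gives

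$$\int w_\pm^2\,dx=-\int\frac{r_{\pm,xx}}{k-r_\pm}\,dx\le\frac{v_\pm}{2\delta}.$$

It follows that

$$|g|\le\frac\eta2,\qquad\int|g_x|\,dx\le\frac74\eta,\qquad\int\Omega g^2\,dx\le\frac\eta2. \tag{17}$$

We now diagonalize a second time, as is customary in adiabatic theory. Setting $\tanh\chi=g$ and $\hat y=e^{\chi\sigma_1/2}\zeta$ in (14) gives exactly

$$\zeta_x=\tfrac12\left(i\Omega\sqrt{1-g^2}\,\sigma_3-\chi_x\sigma_1\right)\zeta,\qquad\int|\chi_x|\,dx\le\frac73\eta. \tag{18}$$

For a burst, (11) and (12) yield $\arcsin R\le7\eta/6$. Using $\arcsin R\le\pi/2$ for $\delta<\delta_*$, the two tails of (7) contribute at most

$$\frac1\pi\left(\frac\pi2+\frac73\right)\delta_*<\frac54\delta_*. \tag{19}$$

The interval $[\min r_-,\max r_+]$ supplies the first term of (15), which is thus proved for bursts.

For a periodic input we estimate the gaps. Let $L=T_M/\beta$, $h=2\pi/L$ and $\Phi(\delta)=\int_0^L\Omega\,dx$. In a gap the monodromy fixes a point of the unit circle. On that circle, (18) gives

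$$\left|(\arg s)_x+\Omega\sqrt{1-g^2}\right|\le|\chi_x|.$$

By (17) and (18), a point of a gap must therefore satisfy $|\Phi-2\pi n|\le3\eta<\pi$ for some integer $n$.

The function $\Phi$ is concave, and $\Phi'\ge L$. The points $\delta_n$ defined by $\Phi(\delta_n)=2\pi n$ are thus at most $h$ apart. Let $\delta_{n_0}$ be the first one at or above $\delta_*$. Gap points with $n\le n_0$ lie below $\delta_*+2h$. For each $n>n_0$, the gap points lie above $\delta_{n-1}$, and convexity of $\Phi^{-1}$ bounds their measure by

$$\frac3\pi\left(\frac{\delta_*}{\delta_{n-1}}\right)^{3/2}(\delta_{n+1}-\delta_n).$$

On $[\delta_n,\delta_{n+1}]$ we have $\delta_{n-1}\ge\max(\delta_*,\delta-2h)$. Comparison with an integral then bounds the sum over $n>n_0$ by $2h+2\delta_*$. Each tail contains gaps of total length at most $3\delta_*+4h$, and (9) completes the proof of (15).

*The leading term in (16) is optimal for every $u_0$.* To see this, take an odd triangular chirp with rounded corners, such that $|u|\le u_0$ and $|u_T|\le\nu$. Let $u=-\nu T$ for $|T|\le u_1/\nu$, with $u_1<u_0$ arbitrarily close to $u_0$.

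Differentiating (3) shows that $m=\max_{T,\pm}|r_{\pm,T}|$ grows at a rate at most $m^2$. The solution is therefore smooth for $Z'<1/\nu$. Between the inward characteristics issuing from $T=\pm u_1/\nu$ it is

$$\rho=\frac{\rho_0}{1-\nu Z'},\qquad u=-\frac{\nu T}{1-\nu Z'}.$$

These characteristics carry $r_\pm=\pm(u_1+2\sqrt{\rho_0})$. They meet at $T=0$, at a distance $Z'<1/\nu$, where $\sqrt\rho=\sqrt{\rho_0}+u_1/2$. Grenier's theorem [9] states that $|q|^2\to\rho$ uniformly as $\beta\to0$ on compact intervals of smooth existence; its energy estimates are the same on a period as on the line. This proves optimality.

The method also covers WDM signals. Consider a finite sequence of smooth, nonoverlapping pulses in $N$ channels, with constant chirp $u_j$ and amplitude at most $a_j$ in channel $j$. Let $\delta$ be the distance of $k$ from $\bigcup_j[u_j-2a_j,u_j+2a_j]$. Apply (18) to each pulse with $a_m=0$, and add the displacements (11). Each value of $\delta>0$ occurs at most $2N$ times, so (19) gives

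$$|q|\le\sum_{j=1}^Na_j+\frac54N\left(2\beta\int|a_{TT}|\,dT\right)^{1/2}. \tag{20}$$

For equal channels and $\beta\to0$, no such bit pattern produces more than $N^2$ times the channel power.

## 4. Optimal rogue wavetrains

The correction in (16) is large for fast modulations, which leaves room for higher peaks. Consider a CW of amplitude $a=\sqrt{\rho_0}$ with a periodic phase. Given $W>0$, let $A(W)>a$ be the solution of

$$(A-a)^2(A+2a)=\tfrac34\rho_0W. \tag{21}$$

*Among all periodic phase modulations, of any period, which satisfy*

$$\frac1\beta\int_0^{T_M}u^2\,dT\le W, \tag{22}$$

*the supremum of $|q(T,Z)|$ over $T$ and $Z\ge0$ is exactly $A(W)$. The supremum is unchanged if one also requires $|u|<\varepsilon$ and $|\phi|<\varepsilon$, for any $\varepsilon>0$.*

This holds for every $\beta$. Since $A(W)\to\infty$ with $W$, the frequency excursion alone sets no limit on the peak power. In contrast, (4) tends to $\rho_0$ for small excursions.

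The upper bound is a standard energy estimate. Conservation of power and of the Hamiltonian gives

$$\int_0^L\left[|\psi_x|^2+(|\psi|^2-a^2)^2\right]dx\le\rho_0W.$$

The mean power is $a^2$, so $|\psi|=a$ somewhere. If the maximum is $B>a$, then $|\psi|$ passes from $a$ to $B$ and back within a period. Bounding the sum of squares below by twice the product gives

$$\rho_0W\ge4\int_a^B(\xi^2-a^2)\,d\xi=\tfrac43(B-a)^2(B+2a).$$

Hence $B\le A(W)$.

The main task is to show that a weak, pure phase modulation can concentrate essentially all of this energy into one peak per period. We first design a burst with prescribed $R$, then repeat it periodically, and finally show that its nonlinear modes come into phase.

Let $E$ be real, smooth and compactly supported in $(0,\infty)$. Take the swept modulation

$$\phi(x)=\ell^{-1/2}E(v)\sin\frac{x^2}{2\ell},\qquad v=\frac x\ell. \tag{23}$$

Its chirp is $u=\ell^{-1/2}vE(v)\cos(x^2/2\ell)+O(\ell^{-3/2})$. As $\ell\to\infty$, both $\phi$ and $u$ tend uniformly to zero, while

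$$\int u^2\,dx\to\frac12\int_0^\infty v^2E^2\,dv. \tag{24}$$

We claim that for each $|k|>2a$, now with $\Omega=\sqrt{k^2-4a^2}$,

$$\frac1{1-R(k)^2}\to\exp\left[\frac\pi2\rho_0E(\Omega)^2\right]. \tag{25}$$

It suffices to take $k>2a$, because reversing $k$ is equivalent to reversing $E$. In (8) substitute

$$\tilde y=e^{-\theta\sigma_2/2}\,e^{i(\Omega x-k\phi/\Omega)\sigma_3/2}\,\zeta,$$

with the constant $\theta=\operatorname{artanh}(2a/k)$. In the variable $\tau=(x-\ell\Omega)/\sqrt\ell$ we obtain (10), with $\omega=0$ and

$$p=\sqrt\ell\,\frac{au}\Omega\,e^{-i\Omega x+ik\phi/\Omega}.$$

This coupling is uniformly bounded and supported in $|\tau|\le C\sqrt\ell$. Expanding in $\phi$ gives

$$p=c(v)\left[e^{i(\tau^2-\ell\Omega^2)/2}+e^{-i(x^2/2\ell+\Omega x)}\right]+\frac{c_1(v)}{\sqrt\ell}\sin\frac{x^2}\ell\,e^{-i\Omega x}+O(\ell^{-1}), \tag{26}$$

where $c=avE/(2\Omega)$ and $c_1=iakvE^2/(2\Omega^2)$.

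Every term but the first has integral $O(\ell^{-1/2})$ over any $\tau$ interval. For the second term this follows by integration by parts, since its phase has derivative at least $\Omega\sqrt\ell$ in modulus. For the third it follows from van der Corput's lemma, since its phases have second derivatives $\pm2$. For the remainder it follows from the length of the support.

Integrating the first term by parts as well, we find that $\Gamma(\tau)=-\int_\tau^\infty p\,d\tau'$ satisfies $|\Gamma|\le C/\tau$ for $\tau\ge1$, uniformly in $\ell$. On $\tau\ge K$, with $K$ large, make the change of variables

$$\zeta=\frac1{\sqrt{1-|\Gamma|^2}}\begin{pmatrix}1&\Gamma\\ \bar\Gamma&1\end{pmatrix}\tilde\zeta.$$

The new system has the form (10), with coupling of modulus $|p||\Gamma|^2/(1-|\Gamma|^2)=O(\tau^{-2})$. By (11) and subadditivity, the original transfer matrix over $\tau\ge K$ has $d(S)=O(1/K)$. The same holds for $\tau\le-K$.

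On $[-K,K]$, remove the constant phase $e^{-i\ell\Omega^2/2}$ by a diagonal unitary transformation. The coupling is then bounded and converges weakly to $c(\Omega)e^{i\tau^2/2}$. The solutions are equicontinuous, so the transfer matrices converge as well.

The limiting system is the $SU(1,1)$ version of the Landau–Zener problem. Its classical solution in parabolic cylinder functions gives $|S_{11}|^2\to e^{2\pi c(\Omega)^2}$ as $K\to\infty$ [17,18]. Since $c(\Omega)=aE(\Omega)/2$, letting first $\ell\to\infty$ and then $K\to\infty$ in (12) proves (25).

We now choose the envelope. For $\lambda>0$ let

$$E_\lambda(v)^2=\frac2{\pi\rho_0}\ln\left[1+\frac{\lambda^2}{v^2(v^2+4\rho_0)}\right]. \tag{27}$$

The values which (25) and (24) assign to the integrals in (7) and (22) are

$$A_\lambda=a+\frac1\pi\int_{2a}^\infty\arctan\frac{\lambda}{k\Omega}\,dk,\qquad W_\lambda=\frac12\int_0^\infty v^2E_\lambda^2\,dv.$$

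The term $a$ comes from the gap $|k|<2a$ of the CW. Differentiating, and using $k\,dk=\Omega\,d\Omega$, we obtain

$$\frac{dA_\lambda}{d\lambda}=\frac1\pi\int_0^\infty\frac{v^2\,dv}{v^4+4\rho_0v^2+\lambda^2}=\frac1{2\sqrt{4\rho_0+2\lambda}},\qquad \rho_0\frac{dW_\lambda}{d\lambda}=2\lambda\frac{dA_\lambda}{d\lambda}.$$

Since $A_0=a$ and $W_0=0$, integration gives

$$A_\lambda^2=\rho_0+\frac\lambda2,\qquad \rho_0W_\lambda=\tfrac43(A_\lambda-a)^2(A_\lambda+2a).$$

This is precisely (21).

Fix any $B<A(W)$, and choose $\lambda$ so that $W_\lambda=W$. Take for $E$ a sufficiently wide smooth cutoff of $E_\lambda$, and then take $\ell$ large. By (24), (25) and Fatou's lemma, the resulting burst has $|u|,|\phi|<\varepsilon$ and

$$\int u^2\,dx<W,\qquad a+\frac1{2\pi}\int_{|k|>2a}\arcsin R\,dk>B. \tag{28}$$

Next, repeat this fixed burst with a long period $L$. For $k>2a$, half the trace of the monodromy is

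$$(1-R^2)^{-1/2}\cos\left(\Omega L/2+\arg S_{11}\right),$$

where $S(k)$ is continuous and independent of $L$. As $L\to\infty$ the phase becomes equidistributed, and gaps occupy a local fraction $(2/\pi)\arcsin R$ of the axis. The same is true for $k<-2a$.

For $|k|<2a$ the trace grows exponentially with $L$, unless $k$ is one of the countably many eigenvalues of the isolated burst. Gaps therefore fill this interval in the limit. By (28),

$$|G|/4>B \tag{29}$$

for all large $L$. The trace depends continuously on $\phi$ and $L$, so Fatou's lemma shows that (29) persists under small changes of both.

It remains to bring the modes into phase. Rescaling to unit period gives $i\psi_t=-\psi_{xx}+2|\psi|^2\psi$, with input $\alpha e^{i\phi}$ and $\alpha=aL$. We use three established facts about this equation [19,20].

(i) There are global real analytic Birkhoff coordinates $z_n$ on $H^1$, which reduce to the Fourier coefficients to first order at zero. The flow is $z_n\mapsto e^{-i\omega_nt}z_n$, with $\omega_n$ analytic in the actions $I_n=|z_n|^2$. The tori of constant actions are the isospectral sets.

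(ii) The quartic part of the Hamiltonian in these coordinates is the resonant part $2(\sum I_n)^2-\sum I_n^2$ of $\int|\psi|^4$. Thus $\omega_n=4\pi^2n^2+4\sum_jI_j-2I_n$ to first order in the actions.

(iii) On an isospectral set, the Dirichlet eigenvalues $\mu_n$ take all positions in the closed gaps $[k_n^-,k_n^+]$. One quadrature of $\psi(0)$ equals $\pm\frac14\sum_n(k_n^-+k_n^+-2\mu_n)$.

By (iii), every torus contains a profile of amplitude $|G|/4$. As in the finite-gap setting [11], the orbit approaches this profile if the frequencies are rationally independent. We must check that independence can be achieved within the class of pure phase modulations.

Let $(b_n)$ be a nonzero, finitely supported integer sequence. The function $\sum b_n\omega_n$ is analytic in $(\alpha,\phi)$. Suppose that it vanished identically. By (ii), its coefficient of $\alpha^2$ would give

$$\sum_nb_n|e_n|^2=2\sum_nb_n$$

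for every smooth periodic $\phi$, where $e_n$ are the Fourier coefficients of $e^{i\phi}$. Such functions approximate any $e^{2\pi ijx}$ in $L^2$, since the phase can be unwound on an arbitrarily short interval. We would obtain $b_j=2\sum b_n$ for every $j$, which is impossible for a nonzero sequence of finite support.

Each resonance condition therefore defines a closed set with empty interior. By Baire's theorem, an arbitrarily small change of $\phi$ and $L$ avoids all of them. It preserves (29) and the strict constraints on the modulation.

By Kronecker's theorem, the forward orbit is then dense in every finite set of angles. The remaining coordinates have uniformly small weighted norm, because their moduli are conserved. The orbit is thus dense in its torus in $H^1$, and hence in the uniform norm. Consequently

$$\sup_{T,\;Z\ge0}|q|=|G|/4>B.$$

Since $B<A(W)$ was arbitrary, the proof is complete.

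In physical units, let $P$ be the CW power, $f(t)$ the frequency deviation, and $f_c=\pi^{-1}\sqrt{\gamma P/\beta_2}$ the critical frequency of [4]. The slow ceiling (4) is $P(1+\max|f|/f_c)^2$. The optimal peak power is $X^2P$, where

$$(X-1)^2(X+2)=\frac{3\pi}{f_c}\int_{\rm period}f^2\,dt. \tag{30}$$

The single flaticon of [4] uses $f=\pm26$ GHz, a period of 800 ps and $f_c\simeq36$ GHz, and triples the CW power. For the same integral of $f^2$, (30) gives $X^2\simeq29$.

## 5. Conclusions

We have obtained two sharp peak power laws for a phase modulated CW in a lossless, normally dispersive fiber. For slow modulations, the flaticon power (4) is the highest attainable level for any waveform and any distance, up to the explicit correction in (16). For unrestricted periodic modulations the limit is (21), and it is approached by arbitrarily weak frequency-swept bursts.

The second law is a supremum over period and distance. Our construction uses long periods and gives no estimate of the fiber length needed for rephasing. Finding the optimum for a prescribed length remains open, as do the best constant in (13) and the effect of loss. The results apply equally to other systems governed by the defocusing NLSE, such as phase-imprinted one-dimensional Bose–Einstein condensates.
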